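\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\quot}{\mathrm{Q}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opb}[1]{#1^{-1}}
\newcommand{\roim}[1]{\mathrm{R}{#1}_*}
\newcommand{\reeim}[1]{\mathrm{R}{#1}_{!!}}
\newcommand{\Eopb}[1]{\EE #1^{-1}}
\newcommand{\Eoim}[1]{\EE{#1}_*}
\newcommand{\Eeeim}[1]{\EE{#1}_{!!}}
\newcommand{\ctens}{\mathbin{\overset{+}{\otimes}}}
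\newcommand{\lap}{{}^{\mathsf L}}
\newcommand{\pnd}{p_{\mathsf{nd}}}
\newcommand{\psm}{p_{\mathsf{sm}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Enhanced microlocalization without inversion]{Enhanced microlocalization and smash functor without Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Agnolo and Kashiwara showed that the enhanced Fourier-Sato transform turns specialization along the zero section of a vector bundle into the smash functor. We prove this by a change of variable at infinity, which replaces the inversion formula and the calculus of kernels.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $V\to N$ be a real vector bundle with dual $V^*$, and let $V_\infty$ be the bordered space obtained by compactifying its fibers. Denote by $\lap(\cdot)$ the enhanced Fourier-Sato transform. In \cite{DK21}, D'Agnolo and Kashiwara construct the enhanced specialization $\EE\nu_N$, the enhanced microlocalization $\EE\mu_N=\lap\EE\nu_N$, and an enhancement $\EE\sigma_{V^*}$ of the smash functor of \cite{DHMS20}. Their paper leads up to the isomorphism
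\begin{equation}\label{eq:main}
\EE\mu_N(K)\simeq\EE\sigma_{V^*}(\lap K),
\qquad K\in\EE^{\mathrm b}_+(\mathrm I\field_{V_\infty}),
\end{equation}
which is \cite[Proposition~6.6]{DK21}. We give a more elementary proof of \eqref{eq:main}, with no further assumption on $V$ or $K$ (see Theorem~\ref{thm:main}).

\subsection{}
The difficulty is that $\lap(\cdot)$ is defined by a proper direct image along the non-proper projection $q\colon V\times_NV^*\to V^*$, and has to be commuted with an ordinary direct image.

In \cite[\S5]{DK21} this takes three steps. First, two transforms are attached to any kernel, one by convolution and one by inner hom, and their compositions and adjoints are described. Second, Tamarkin's inversion formula \cite{Tam18} (see also \cite{KS16}) shows that $\lap(\cdot)$ is an equivalence. Third, uniqueness of adjoints identifies $\lap(\cdot)$ with a transform of the second kind. Recent treatments of parallel statements also go through inversion: see \cite[\S6.1]{Kha23} for the homogeneous Fourier transform, and \cite{Vir26}, where the argument is attributed to Verdier, for exponential sheaves.

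\subsection{}
We replace these three steps by one substitution. The transform of $K$ is the integral over $x\in V$ of $K(x,t-\pair xy)$, where $y\in V^*$ and $t$ is the extra variable of enhanced ind-sheaves. After choosing a metric, consider
\begin{equation}\label{eq:shear}
y\longmapsto y+t\,x/|x|^2.
\end{equation}
This map is the identity at $x=\infty$, and it changes $t-\pair xy$ into $-\pair xy$. Objects which do not depend on $t$ vanish in the enhanced category, by its very definition. So nothing is contributed by $x=\infty$, and $q$ can be treated as if it were proper (see Proposition~\ref{pro:forget}).

\subsection{}
Concerning earlier work, the statement of Proposition~\ref{pro:forget} is a known consequence of inversion. It is the analogue of Verdier's theorem on the $\ell$-adic Fourier transform, and the idea of proving such a theorem by a local study at infinity is found in Katz--Laumon \cite[\S2]{KL85}. The vanishing at infinity of the rank one kernel itself is computed in \cite[\S3.1]{DK20}. Similarly, the two additive convolutions on the affine line differ by a constant object, see \cite[\S4.4]{KoS11}. What we add is the use of \eqref{eq:shear}, which handles any $K$ in any rank, and for which we know of no reference. The rescaling $(x,y)\mapsto(sx,s^{-1}y)$ that ends the proof of \eqref{eq:main} is taken from \cite{DK21}.

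\subsection{}
Section~\ref{se:review} lists the general rules on operations that we use. Section~\ref{se:Fou} carries out the substitution \eqref{eq:shear}, and Section~\ref{se:smash} deduces \eqref{eq:main}.

\section{Review on operations}\label{se:review}

This section only contains foundational material. The references are \cite{KS01} for ind-sheaves, and \cite[\S\S3,4]{DK16} and \cite[\S2]{KS16} for bordered spaces and enhanced ind-sheaves.

\medskip
We fix a field $\field$, a good topological space $N$ (for instance, a real analytic manifold), and a real vector bundle $V\to N$.

\subsection{Bordered spaces}\label{sse:bord}
A bordered space $\mathsf M=(M,\check M)$ consists of a good space $\check M$ and an open subset $M$. A continuous map $M\to M'$ is a morphism $\mathsf M\to\mathsf M'$ when the closure of its graph in $\check M\times\check M'$ is proper over $\check M$.

Each space $X$ over $N$ occurring below is open in some good space $\check X$ proper over $N$, and we set $X_\infty=(X,\check X)$. If $\mathsf M$ is a bordered space over $N$, then \emph{every} continuous map $M\to X$ over $N$ is a morphism $\mathsf M\to X_\infty$, as observed in \cite[\S2.2]{DK21}. Indeed, replacing $\check M$ by the closure of the graph of $M\to N$, we may assume that $\check M$ maps to $N$. The closure of the graph of $M\to X$ then lies in $\check M\times_N\check X$, which is proper over $\check M$.

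Hence $X\mapsto X_\infty$ is a functor which does not depend on the choice of $\check X$ and preserves cartesian squares. It takes proper maps to proper morphisms. We write
\[
\DD(X)=\DD^{\mathrm b}(\mathrm I\field_{X_\infty})
\]
for the bounded derived category of ind-sheaves on $X_\infty$.

\subsection{Ind-sheaves}\label{sse:rules}
Given a cartesian square of bordered spaces
\[
\xymatrix@R=3.5ex{
\mathsf X' \ar[r]^{g'} \ar[d]_{f'} & \mathsf X \ar[d]^f \\
\mathsf Y' \ar[r]_g \ar@{}[ur]|-\square & \mathsf Y,
}
\]
the external operations for ind-sheaves obey the following rules.
\begin{itemize}
\item[(a)] \emph{Base change.} One has $\opb g\reeim f\simeq\reeim{f'}g'^{-1}$.
\item[(b)] \emph{Smooth base change.} One has $\opb g\roim f\simeq\roim{f'}g'^{-1}$ if $g$ is isomorphic to an open embedding $(U,\overline U)\to\mathsf Y$ or, for $\mathsf Y$ over $N$, to the projection $\mathsf Y\times_NV^*_\infty\to\mathsf Y$. (This is the formula $g^!\roim f\simeq\roim{f'}g'^{\,!}$, since here $g^!$ and $\opb g$ agree up to a shift and an orientation sheaf.)
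\item[(c)] \emph{Properness.} One has $\reeim f\simeq\roim f$ if $f$ is proper.
\item[(d)] \emph{Excision.} For an open embedding $u$ with closed complement $v$, the natural morphism $\reeim u\to\roim u$ enters distinguished triangles
\[
\reeim uG\to\roim uG\to\roim v\opb v\roim uG\xrightarrow{+1}.
\]
\end{itemize}

\subsection{Enhanced ind-sheaves}
Let $t$ be the coordinate of $\R$, and $\pi\colon X\times\R\to X$ the projection. Enhanced ind-sheaves on $X_\infty$ are the objects of
\[
\EE(X)=\EE^{\mathrm b}(\mathrm I\field_{X_\infty})=\DD(X\times\R)/\opb\pi\DD(X),
\]
and $\quot$ stands for the quotient functor. The operations $\Eopb f$, $\Eoim f$, $\Eeeim f$ are induced by those attached to $f_\R=f\times\id_\R$, so that they inherit (a)--(d).

Let $\ctens$ be the convolution in $t$. The full subcategory $\EE_+(X)$ consists of the objects $K$ with $\quot\field_{\{t\geq0\}}\ctens K\simeq K$. It is preserved by the above operations.

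\section{Fourier-Sato transform at $\infty$}\label{se:Fou}

Here we write the enhanced Fourier-Sato transform as an inverse image followed by a proper direct image. We then show that the latter can be replaced by the ordinary direct image.

\subsection{Twisted inverse image}
We allow a parameter $s\in S$, where $S$ is a point, $\R$ or $\R_{>0}$. Set $Z=V\times_NV^*$, with projections
\[
V\times S\xleftarrow{\ p\ }Z\times S\xrightarrow{\ q\ }V^*\times S.
\]

\begin{notation}
Consider the map
\[
a\colon Z\times S\times\R\to V\times S\times\R,\qquad
a(x,y,s,t)=(x,s,t-\pair xy).
\]
As $\pi\circ a=p\circ\pi$, it induces a functor
\[
\TT\colon\EE(V\times S)\to\EE(Z\times S),\qquad \TT(\quot F)=\quot(\opb aF).
\]
\end{notation}

The map $a$ is the composite of the automorphism $t\mapsto t-\pair xy$ with the projection $p_\R$. Thus rule (b) applies to $g=a$.

Let $S$ be a point. The enhanced Fourier-Sato transform of $K\in\EE_+(V)$ is by definition
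\[
\lap K=\Eeeim q\bigl(\quot\field_{\{t\geq\pair xy\}}\ctens\Eopb pK\bigr)\in\EE_+(V^*).
\]
One has $\field_{\{t\geq\pair xy\}}\simeq\field_{\{t=\pair xy\}}\ctens\field_{\{t\geq0\}}$. Convolution with the first factor translates $t$ by $\pair xy$, and convolution with the second one is the identity of $\EE_+(Z)$. Therefore
\begin{equation}\label{eq:LT}
\lap K\simeq\Eeeim q\TT K.
\end{equation}

\subsection{Forgetting supports}

\begin{proposition}\label{pro:forget}
There is an isomorphism
\[
\Eeeim q\TT K\xrightarrow{\ \sim\ }\Eoim q\TT K,
\]
functorial in $K\in\EE(V\times S)$.
\end{proposition}

\begin{proof}
(i) Let $\widehat V\to N$ be the sphere bundle obtained by adding one point $\infty$ to each fiber of $V$, and set $\widehat Z=\widehat V\times_NV^*$. In the commutative diagram
\[
\xymatrix@R=4ex@C=7ex{
Z\times S \ar[r]^-u \ar[dr]_-q & \widehat Z\times S \ar[d]^{\hat q} & V^*\times S \ar[l]_-v \ar@{=}[dl] \\
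& V^*\times S,
}
\]
the projection $\hat q$ is proper, $u$ is the open embedding, and $v$ is the embedding of its complement $\{x=\infty\}$. Applying $\Eeeim{\hat q}\simeq\Eoim{\hat q}$ to (d) gives a distinguished triangle
\[
\Eeeim q\TT K\to\Eoim q\TT K\to\Eopb v\Eoim u\TT K\xrightarrow{+1},
\]
whose first arrow is functorial. We must show that the third term vanishes. By (b), this term is unchanged if we delete the closed subset $\{x=0\}$ from $Z$ and $\widehat Z$. We do so, keeping the same notations.

\smallskip\noindent
(ii) Choose a Euclidean metric $(\cdot\,|\,\cdot)$ on $V$, and define a continuous map $w\colon\widehat V\setminus\{x=0\}\to V^*$ over $N$ by
\[
w(x)=(x\,|\,\cdot)/|x|^2,\qquad w(\infty)=0.
\]
Then
\[
\varphi(x,y,s,t)=\bigl(x,\,y+t\,w(x),\,s,\,t\bigr)
\]
is a homeomorphism of $\widehat Z\times S\times\R$ over $N$, whose inverse is obtained by changing $w$ into $-w$. By \S\ref{sse:bord}, it is an automorphism of the associated bordered space. It preserves $Z\times S\times\R$, and satisfies $\varphi\circ v_\R=v_\R$. Writing $K=\quot F$, we thus get
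\[
\opb{v_\R}\roim{u_\R}\opb aF
\simeq\opb{v_\R}\opb\varphi\roim{u_\R}\opb aF
\simeq\opb{v_\R}\roim{u_\R}\opb{(a\circ\varphi)}F.
\]
For $x\neq\infty$ one has $\pair x{w(x)}=1$, and hence
\[
(a\circ\varphi)(x,y,s,t)=(x,s,-\pair xy).
\]
So $a\circ\varphi$ factors through $\pi$, which gives $\quot\bigl(\opb{(a\circ\varphi)}F\bigr)\simeq0$. We conclude that
\[
\Eopb v\Eoim u\TT K\simeq\Eopb v\Eoim u\,\quot\bigl(\opb{(a\circ\varphi)}F\bigr)\simeq0.\qedhere
\]
\end{proof}

\section{Microlocalization and smash functor}\label{se:smash}

We now recall from \cite{DK21} the functors entering \eqref{eq:main}, and prove that isomorphism.

\subsection{Specialization at $0$ and at $\infty$}
For $X$ equal to $V$, $V^*$ or $Z$, consider the embeddings
\[
X=X\times\{0\}\xrightarrow{\ i\ }X\times\R\xleftarrow{\ j\ }X\times\R_{>0}.
\]
Consider also the maps
\begin{align*}
\pnd&\colon V\times\R_{>0}\to V, & (x,s)&\mapsto sx,\\
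\psm&\colon V^*\times\R_{>0}\to V^*, & (y,s)&\mapsto s^{-1}y.
\end{align*}
The normal deformation of $V$ along its zero section is $V\times\R$, and $T_NV=V$, $T_N^*V=V^*$. For $K\in\EE_+(V)$ and $H\in\EE_+(V^*)$, the specialization, microlocalization and smash functors are given by
\begin{align*}
\EE\nu_N(K)&=\Eopb i\Eoim j\Eopb\pnd K,\\
\EE\mu_N(K)&=\lap\bigl(\EE\nu_N(K)\bigr),\\
\EE\sigma_{V^*}(H)&=\Eopb i\Eoim j\Eopb\psm H.
\end{align*}

\begin{remark}
These are the formulas used in \cite[\S6]{DK21}. The general definition of $\EE\nu_N$ in \cite[\S4.3]{DK21} compactifies $V\times\R$ over $V$, through $(x,s)\mapsto sx$, rather than over $N$. The result is the same. In fact, the open neighborhood $U=\{|sx|<1\}$ of $\{s=0\}$ has closure proper over $N$ in either compactification, and by (b) both functors can be computed on $U_\infty$.
\end{remark}

\subsection{Comparison}

\begin{theorem}[{\cite[Proposition~6.6]{DK21}}]\label{thm:main}
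One has
\[
\EE\mu_N(K)\simeq\EE\sigma_{V^*}(\lap K)
\]
in $\EE^{\mathrm b}_+(\mathrm I\field_{V^*_\infty})$, functorially in $K\in\EE^{\mathrm b}_+(\mathrm I\field_{V_\infty})$.
\end{theorem}

\begin{proof}
The map $r(x,y,s)=(sx,s^{-1}y)$ enters a commutative diagram
\[
\xymatrix@R=4ex@C=7ex{
V\times\R_{>0} \ar[d]_{\pnd} & Z\times\R_{>0} \ar[l]_-p \ar[r]^-q \ar[d]_r & V^*\times\R_{>0} \ar[d]^{\psm} \\
V & Z \ar[l]^-p \ar[r]_-q \ar@{}[ur]|-\square & V^*,
}
\]
whose right square is cartesian. As $r$ preserves $\pair xy$, one has $(\pnd)_\R\circ a=a\circ r_\R$. Setting $G=\Eopb\pnd K$, this gives $\TT G\simeq\Eopb r\TT K$. Then
\begin{align*}
\EE\mu_N(K)
&\underset{(1)}\simeq\Eopb i\,\Eeeim q\,\TT\,\Eoim jG\\
&\underset{(2)}\simeq\Eopb i\,\Eoim q\,\TT\,\Eoim jG\\
&\underset{(3)}\simeq\Eopb i\,\Eoim j\,\Eoim q\,\TT G\\
&\underset{(4)}\simeq\Eopb i\,\Eoim j\,\Eeeim q\,\TT G\\
&\underset{(5)}\simeq\Eopb i\,\Eoim j\,\Eopb\psm\,\Eeeim q\,\TT K.
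\end{align*}
Here, (1) comes from \eqref{eq:LT}, the equality $i_\R\circ a=a\circ i_\R$, and (a). Steps (2) and (4) are Proposition~\ref{pro:forget}, for $S=\R$ and $S=\R_{>0}$. Step (3) uses (b) for $g=a$ and $f=j_\R$, together with $q\circ j=j\circ q$. Step (5) uses $\TT G\simeq\Eopb r\TT K$, and (a) for the right square above.

By \eqref{eq:LT}, the last line is $\EE\sigma_{V^*}(\lap K)$.
\end{proof}

\end{document}
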